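\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\bS{\mathbb S}
\def\bB{\mathbb B}
\def\R{\mathbf R}
\def\cE{\mathcal E}
\def\cP{\mathcal P}
\def\bs{{\boldsymbol\sigma}}
\def\vol{\operatorname{vol}}
\let\le\leqslant
\let\ge\geqslant

\title[Trace inequalities with a sharp interior term]{Higher order Sobolev trace inequalities on balls with a sharp interior term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ng\^o, Nguyen and Phan proved a sharp Sobolev trace inequality of order six on $\bB^{n+1}$, and it has since been extended to all orders. We show that, for every order $2m<n+1$ and with no boundary conditions, the trace inequality is the endpoint of a family of sharp inequalities that also control the critical interior norm. We find the exact range in which the best constant is attained. In that range the extremal function is unique up to multiples and M\"obius transformations. Outside it the best constant is the Euclidean Sobolev constant, which gives explicit inequalities of Brezis--Lieb type of every order.
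\end{abstract}

\maketitle

\section{Introduction}

This paper starts from the work of Ng\^o, Nguyen and Phan \cite{NNP} on sharp Sobolev trace inequalities on the unit ball $\bB^{n+1}\subset\R^{n+1}$. We strengthen these inequalities by a term that measures the function inside the ball, and we find the best such term. Let us first recall what is known. We write $\omega_n$ for the volume of $\bS^n$, $\widetilde\nabla$ and $\widetilde\Delta$ for its gradient and Laplacian, and $\nu$ for the outer normal.

The sharp trace inequality of order two is due to Escobar \cite{Esc88} and Beckner \cite{Bec93}, and that of order four to Ache and Chang \cite{AC17}. The main result of \cite{NNP} is the next case.

\begin{theorem}[Trace inequality of order six; see \cite{NNP}]\label{thmNNP}
Let $n>5$, and let $v\in C^\infty(\overline{\bB^{n+1}})$ have trace $f$ and satisfy
\begin{equation}\label{eqNeumann}
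\partial_\nu v=-\frac{n-5}2f,\qquad \partial_\nu^2v=\frac13\widetilde\Delta f+\frac{(n-5)(n-6)}6f\qquad\text{on }\bS^n.
\end{equation}
Then
\begin{equation}\label{eqNNP}
\begin{split}
\frac83\frac{\Gamma(\frac{n+5}2)}{\Gamma(\frac{n-5}2)}\omega_n^{5/n}\|f\|_{\frac{2n}{n-5}}^2\le{}&\int_{\bB^{n+1}}|\nabla\Delta v|^2dx\\
&+\int_{\bS^n}\big(c^{(1)}_n(\widetilde\Delta f)^2+c_n^{(2)}|\widetilde\nabla f|^2+c_n^{(3)}f^2\big)d\omega,
\end{split}
\end{equation}
where $c_n^{(1)}=\frac89(n+3)$, $c_n^{(2)}=\frac49(n^3+n^2-21n-9)$ and $c_n^{(3)}=\frac1{18}(n-5)(n^2-9)(n^2+4n-9)$.
\end{theorem}

Q. Yang \cite{Yan19} extended this to all orders. Conformally covariant boundary operators make the boundary conditions unnecessary, as was shown by Case \cite{Cas18,Cas20}, Case and Luo \cite{CL21}, and Flynn, Lu and Yang \cite{FLY}; see also \cite{GYZ}. To state the outcome, we fix integers $m\ge1$ and $n>2m-1$ and put
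\[
N=n+1,\quad k=\frac N2,\quad a=k-m,\quad p=\frac Na,\quad q_j=\frac n{k-j},\quad q=q_m .
\]
Norms $\|\cdot\|_p$ are taken on $\bB=\bB^{n+1}$, and norms $\|\cdot\|_{q_j}$ on $\bS^n$. By $\nabla^m$ we mean $\Delta^{m/2}$ or $\nabla\Delta^{(m-1)/2}$. For a M\"obius transformation $\psi$ of $\bB$ with conformal factor $|\psi'|$, we set $v_\psi=|\psi'|^a\,v\circ\psi$.

Split $v\in W^{m,2}(\bB)$ as $v=w+u$ with $w\in W_0^{m,2}(\bB)$ and $\Delta^mu=0$. Let $\bar u\in\dot W^{m,2}(\R^N)$ be the extension of $u$ of least energy. The conformally invariant energy of $v$ is
\begin{equation}\label{eqEnergy}
\cE(v)=\int_\bB|\nabla^mw|^2dx+\frac12\int_{\R^N}|\nabla^m\bar u|^2dx .
\end{equation}
Despite its appearance, $\cE(v)$ equals $\int_\bB|\nabla^mv|^2dx$ plus local boundary terms. For instance, if $m=2$, $f=v|_{\bS^n}$, $\phi=\partial_\nu v+af$ and $b_n=(n+1)(n-3)/2$, then
\[
\cE(v)=\int_\bB(\Delta v)^2dx+\int_{\bS^n}\big(2|\widetilde\nabla f|^2+b_nf^2+4\widetilde\nabla f\cdot\widetilde\nabla\phi+2b_nf\phi-2\phi^2\big)d\omega .
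\]
For $m=3$ and $v$ satisfying \eqref{eqNeumann}, $\cE(v)$ is the right hand side of \eqref{eqNNP}.

There is a unique decomposition $v=w+\sum_{j=1}^m\cP_jf_j$, where the $\cP_j$ are the extension operators \eqref{eqPj} and the $f_j$ are the conformally covariant Dirichlet data of $v$. Here $f_m=f$ is the trace, and the boundary conditions of \cite{AC17,NNP,Yan19} say that $f_1=\dots=f_{m-1}=0$. Let $P_{2j-1}$ act on spherical harmonics of degree $l$ as multiplication by $\Gamma(k+l+j-1)/\Gamma(k+l-j)$. Then
\begin{equation}\label{eqSplit}
\cE(v)=\int_\bB|\nabla^mw|^2dx+\sum_{j=1}^me_j\int_{\bS^n}f_jP_{2j-1}f_j\,d\omega,
\end{equation}
where
\[
e_j=4^{m-1}\frac{(m-j)!\,(m+j-1)!\,(j-1)!^2}{(2j-1)!\,(2j-2)!}.
\]
This identity goes back to the papers just cited, and we reprove it in Section \ref{secPre} in our normalization. The inequality of Lieb and Beckner \cite{Lie83,Bec93} states that
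\begin{equation}\label{eqBeckner}
e_j\int_{\bS^n}hP_{2j-1}h\,d\omega\ge S_j\|h\|_{q_j}^2,\qquad S_j=e_j\frac{\Gamma(k+j-1)}{\Gamma(k-j)}\omega_n^{\frac{2j-1}n},
\end{equation}
with equality exactly for $h=c|\psi'|^{k-j}$. Together they give the general form of Theorem \ref{thmNNP},
\begin{equation}\label{eqKnown}
\cE(v)\ge\sum_{j=1}^mS_j\|f_j\|_{q_j}^2\ge S_m\|f\|_q^2 .
\end{equation}

Much more is known in order two. By Escobar \cite{Esc90} and Carlen and Loss \cite{CL94}, the trace inequality belongs to a family of sharp inequalities that involve both $\|f\|_q$ and $\|v\|_p$; see Maggi and Villani \cite{MV05} and Maggi and Neumayer \cite{MN17} for $L^p$ gradients. Our main theorem provides such a family in every order. Let $\Lambda=\frac{\Gamma(k+m)}{\Gamma(k-m)}\omega_N^{2m/N}$ be the best constant in the Sobolev inequality $\Lambda\|V\|^2_{L^p(\R^N)}\le\int_{\R^N}|\nabla^mV|^2dx$. With $(\cdot)_i$ the rising factorial, put
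\[
\delta=\frac12\binom{2m-2}{m-1}\frac{(a+1)_{m-1}}{(k)_{m-1}},\qquad
\sigma_*=\begin{cases}-\delta/(1-\delta)&\text{if }\delta<1,\\-\infty&\text{if }\delta\ge1.\end{cases}
\]

\begin{theorem}[Trace inequality with an interior term]\label{thmMain}
For $\sigma<1$, let $Y(\sigma)$ be the largest constant such that
\begin{equation}\label{eqMain}
\cE(v)\ge\sigma S_m\|f\|_q^2+Y(\sigma)\|v\|_p^2\qquad\text{for all }v\in W^{m,2}(\bB).
\end{equation}
\begin{enumerate}
\item[(i)] If $\sigma\le\sigma_*$, then $Y(\sigma)=\Lambda$, and \eqref{eqMain} is strict for $v\ne0$.
\item[(ii)] If $\sigma_*<\sigma<1$, then $0<Y(\sigma)<\Lambda$. There is exactly one positive radial function $v_\sigma\in W^{m,2}(\bB)\cap C(\overline\bB)$ such that
\begin{equation}\label{eqEL}
\cE(v_\sigma,\zeta)=\int_\bB v_\sigma^{p-1}\zeta\,dx+\sigma e_m\frac{\Gamma(k+m-1)}{\Gamma(a)}\int_{\bS^n}v_\sigma\zeta\,d\omega
\end{equation}
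for all $\zeta\in W^{m,2}(\bB)$. We have $Y(\sigma)=\|v_\sigma\|_p^{p-2}$. Equality holds in \eqref{eqMain} if, and only if, $v=c(v_\sigma)_\psi$ for some $c\in\R$ and some M\"obius transformation $\psi$.
\end{enumerate}
\end{theorem}

Equation \eqref{eqEL} is $(-\Delta)^mv=v^{p-1}$ with natural boundary conditions. It is equivalent to the explicit one-dimensional equation \eqref{eqInt}. Letting $\sigma\to1$ in \eqref{eqMain} recovers Theorem \ref{thmNNP} and its analogues of all orders. The case $\sigma=0$ is the sharp Sobolev inequality for $\cE$.

All extremal functions of the trace inequality have the same ratio $\|f\|_q/\|v\|_p$, namely $T_*=\omega_n^{1/q}/\|\cP_m1\|_p$. For every smaller positive ratio the trace constant improves, and the next theorem gives its optimal value.

\begin{theorem}[Optimal trace constant for a given interior norm]\label{thmBridge}
The function $T(\sigma)=\|v_\sigma\|_q/\|v_\sigma\|_p$ is an increasing bijection from $(\sigma_*,1)$ onto $(0,T_*)$. If $\|f\|_q=T(\sigma)\|v\|_p$, then
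\[
\cE(v)\ge\Big(\sigma S_m+\frac{Y(\sigma)}{T(\sigma)^2}\Big)\|f\|_q^2 .
\]
This constant is strictly larger than $S_m$, and equality holds if, and only if, $v=c(v_\sigma)_\psi$.
\end{theorem}

Both theorems follow from a result that involves all the terms of \eqref{eqKnown}. Let $\bs=(\sigma_1,\dots,\sigma_m)\in[-\infty,1)^m$ with $\sigma_m$ finite. We call $v$ \emph{admissible} if $f_j=0$ whenever $\sigma_j=-\infty$, and we omit the corresponding terms below. Let $Y(\bs)$ be the largest constant such that
\begin{equation}\label{eqGeneral}
\cE_\bs(v):=\cE(v)-\sum_{j=1}^m\sigma_jS_j\|f_j\|_{q_j}^2\ge Y(\bs)\|v\|_p^2
\end{equation}
for all admissible $v$. An \emph{extremal function} is a nonzero admissible $v$ for which equality holds. Put
\begin{equation}\label{eqMass}
\begin{gathered}
\tau_j=\frac1{1-\sigma_j},\qquad M(\bs)=\sum_{j=1}^m(2\tau_j-1)r_j,\\
r_j=\frac{(2j-1)(m-1)!^2}{(m-j)!\,(m+j-1)!}\,\frac{\Gamma(k+j-1)\Gamma(k-j)}{\Gamma(k)^2}.
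\end{gathered}
\end{equation}
The number $M(\bs)$ plays the role of a mass.

\begin{theorem}[All boundary terms]\label{thmGeneral}
\leavevmode
\begin{enumerate}
\item[(i)] We have $0<Y(\bs)\le\Lambda$, and $Y(\bs)$ is also the best constant among radial functions. If $M(\bs)>0$, then $Y(\bs)<\Lambda$. If $Y(\bs)<\Lambda$, then an extremal function exists. Every extremal function has the form $cv_\psi$, where $v$ is a positive continuous solution of \eqref{eqInt}.
\item[(ii)] Assume that
\begin{equation}\label{eqOrder}
-1\le\sigma_1\le\dots\le\sigma_{m-1},
\end{equation}
which is no condition if $m=1$. If $M(\bs)>0$, then \eqref{eqInt} has exactly one positive continuous solution. If $M(\bs)\le0$, then it has none, $Y(\bs)=\Lambda$, and there is no extremal function.
\end{enumerate}
\end{theorem}

Part (i) includes the setting of Theorem \ref{thmNNP}, where $\sigma_1=\dots=\sigma_{m-1}=-\infty$. Part (ii) fails in that setting (Proposition \ref{propNeumann}), so \eqref{eqOrder} cannot simply be dropped. The case $M(\bs)=0$ gives explicit inequalities.

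\begin{corollary}[Inequalities of Brezis--Lieb type]\label{corBL}
Every $v\in W^{m,2}(\bB)$ satisfies
\[
\Lambda\|v\|_p^2\le\cE(v)+\sum_{j=1}^mS_j\|f_j\|_{q_j}^2,
\]
and none of the coefficients $S_j$ can be lowered. The inequality $\Lambda\|v\|_p^2\le\cE(v)+C\|f\|_q^2$ holds on $W^{m,2}(\bB)$ with some $C$ if, and only if, $\delta<1$, and then the best constant is $C=|\sigma_*|S_m$. In order four, $C=\frac{n-1}2S_2$. In order six, $C=\frac52S_3$ if $n=6$, $C=9S_3$ if $n=7$, and no such $C$ exists if $n\ge8$.
\end{corollary}

For $m=1$ these results are known; see \cite{BL85,Esc90,CL94}. The closest work in higher order is that of Sun, Wang and Zhang \cite{SWZ}. For $m=2$ they classify the positive solutions of the Euler--Lagrange equation when $f_1=0$ and the $T$-curvature is nonnegative, and they find that these are in general not Aubin--Talenti bubbles. Under the natural boundary condition of Theorem \ref{thmMain}, again for $m=2$ and nonnegative $T$-curvature, they prove symmetry and construct small solutions.

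Our proofs use rearrangement on hyperbolic space to reduce the problem to one dimension. Uniqueness then follows from nondegeneracy by continuation, a scheme that we take from Frank and Lenzmann \cite{FL13}. The key step is Proposition \ref{propGap}, which combines total positivity with a Pohozaev identity to show that every positive radial solution is nondegenerate.

We leave several questions open. For ratios $\|f\|_q/\|v\|_p>T_*$ we do not improve on \eqref{eqKnown}. There the interior term has the opposite sign and our rearrangement does not apply, although the problem is solved for $m=1$ in \cite{CL94}. We have no closed formula for $v_\sigma$ when $m\ge2$. We do not prove uniqueness when \eqref{eqOrder} fails, and we do not treat the limiting dimension $n=2m-1$.

Section \ref{secPre} contains preliminaries, and Section \ref{secSym} the reduction to radial functions. The two parts of Theorem \ref{thmGeneral} are proved in Sections \ref{secExist} and \ref{secUnique}. The remaining results are derived in Section \ref{secEnd}.

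\tableofcontents

\section{Preliminaries}\label{secPre}

We write $s=|x|^2$ and $y=1-s$, and we regard radial functions as functions of $s$. The ball carries the hyperbolic metric $4y^{-2}|dx|^2$, with Laplacian $\Delta_{\mathbb H}$ and distance $\rho$ from the origin. Thus $\cosh\rho=(1+s)/y$ and $\sinh\rho\,\partial_\rho=2s\partial_s$. The generator of dilations is
\[
Z=a+2s\partial_s .
\]

\subsection{The extension operators}
Let $F$ be the Gauss hypergeometric function. For a homogeneous harmonic polynomial $H$ of degree $l$ and $1\le j\le m$, define
\begin{equation}\label{eqPj}
\cP_jH=y^{m-j}\,\frac{F(k+l-j,1-j;k+l;s)}{F(k+l-j,1-j;k+l;1)}\,H .
\end{equation}
This is $H$ times a polynomial of degree $m-1$ in $s$, so $\Delta^m\cP_jH=0$. By \cite[Theorem 3.1]{Yan19}, the function $U=y^a\cP_jH$ satisfies
\begin{equation}\label{eqEigen}
-\Delta_{\mathbb H}U=\lambda_jU,\qquad\lambda_j=(k-j)(k+j-1),
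\end{equation}
and $y^{j-k}U=H$ on $\bS^n$. It is the only solution with this angular dependence and these boundary values. We set
\[
\Phi_j=y^{m-j}F(k-j,1-j;k;s)\quad(1\le j\le m),\qquad\Phi_0=\Phi_1=y^{m-1}.
\]
Then $\Phi_j(0)=1$, and $\Phi_j$ vanishes to order exactly $m-j$ at $s=1$, because $F(k-j,1-j;k;1)=(j)_{j-1}/(k)_{j-1}$.

\begin{lemma}\label{lemPhi}
On $[0,1)$, the functions $y^a\Phi_j$ and, for $1\le j<m$, the ratios $\Phi_j/\Phi_{j+1}$ are positive and strictly decreasing. In particular $\Phi_1\le\dots\le\Phi_m$. Moreover, for $1\le j\le m$,
\begin{equation}\label{eqRec}
Z\Phi_j=\frac{(m+j-1)(k-j)}{2j-1}\Phi_{j-1}-\frac{(m-j)(k+j-1)}{2j-1}\Phi_{j+1},
\end{equation}
where the last term is absent for $j=m$.
\end{lemma}

\begin{proof}
Let $\varphi_b$ be the average of $(\cosh\rho-\xi_1\sinh\rho)^{-b}$ over $\xi\in\bS^n$. It is the radial solution of $-\Delta_{\mathbb H}\varphi=b(n-b)\varphi$ with $\varphi(0)=1$. Hence $\varphi_b=\varphi_{n-b}>0$ and $y^a\Phi_j=\varphi_{k-j}$, also for $j=0$. Since $\lambda_1>\dots>\lambda_m>0$, the monotonicity follows by integrating the identities
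\begin{gather*}
(\sinh^n\!\rho\,\varphi')'=-\lambda_j\varphi\sinh^n\!\rho,\\
\big(\sinh^n\!\rho\,(\varphi'\tilde\varphi-\varphi\tilde\varphi')\big)'=(\lambda_{j+1}-\lambda_j)\varphi\tilde\varphi\sinh^n\!\rho
\end{gather*}
for $\varphi=\varphi_{k-j}$ and $\tilde\varphi=\varphi_{k-j-1}$.

Differentiation under the average gives $(\sinh\rho\,\partial_\rho+b\cosh\rho)\varphi_b=b\varphi_{b+1}$. We use this for $b=k-j$ and for $b=k+j-1$. Multiply the first identity by $(m+j-1)/(2j-1)$ and the second by $-(m-j)/(2j-1)$, and add. Since $Z(y^{-a}\varphi)=y^{-a}(\sinh\rho\,\partial_\rho+a\cosh\rho)\varphi$, the result is \eqref{eqRec}.
\end{proof}

\subsection{Two kernels}
Let $\chi_\theta(s)=(\theta-s)_+^{m-1}$, read as the indicator of $\{s<\theta\}$ if $m=1$. For $s,t\in[0,1]$ put
\[
D(s,t)=\int_0^1\chi_\theta(s)\chi_\theta(t)\,\theta^{1-k-m}d\theta,\qquad
R(s,t)=\int_1^\infty\chi_\theta(s)\chi_\theta(t)\,\theta^{1-k-m}d\theta .
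\]
We write $\Phi\otimes\tilde\Phi$ for the kernel $\Phi(s)\tilde\Phi(t)$, and we set
\[
\Sigma_j=\Phi_{j-1}\otimes\Phi_j+\Phi_j\otimes\Phi_{j-1},\qquad
\gamma_j=\frac{(m+j-1)(k-j)}{2j-1}\,r_j>0,\qquad\gamma_{m+1}=0 .
\]
The sum $D+R$ is homogeneous of degree $-a$. The integral that defines $R$ is homogeneous of the same degree in $s$, $t$ and its lower limit. Euler's identity therefore gives
\begin{equation}\label{eqZR}
(Z_s+Z_t)R=-(Z_s+Z_t)D=\Sigma_1 .
\end{equation}

\begin{lemma}\label{lemR}
We have $R=\sum_{j=1}^mr_j\Phi_j\otimes\Phi_j$. In particular $\sum_jr_j=R(0,0)=1/a$.
\end{lemma}

\begin{proof}
From \eqref{eqMass} we get $\gamma_1=1$ and $\gamma_{j+1}=r_j(m-j)(k+j-1)/(2j-1)$. So \eqref{eqRec} yields
\begin{equation}\label{eqTele}
(Z_s+Z_t)(r_j\Phi_j\otimes\Phi_j)=\gamma_j\Sigma_j-\gamma_{j+1}\Sigma_{j+1}.
\end{equation}
The sum over $j$ is $\Sigma_1$. Now $R$ is a polynomial, and $Z_s+Z_t$ is injective on polynomials because $a>0$. The lemma follows from \eqref{eqZR}.
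\end{proof}

\subsection{The energy}
Clearly $\cE^{1/2}$ is an equivalent norm on $W^{m,2}(\bB)$, and $\cE(v_\psi)=\cE(v)$.

\begin{proposition}\label{propSplit}
The map $(w,f_1,\dots,f_m)\mapsto w+\sum_j\cP_jf_j$ extends to an isomorphism from $W_0^{m,2}(\bB)\times\prod_jH^{j-1/2}(\bS^n)$ onto $W^{m,2}(\bB)$, and \eqref{eqSplit} holds. Replacing $v$ by $v_\psi$ replaces $f_j$ by $|\psi'|^{k-j}f_j\circ\psi$. In particular $\cE_\bs(v_\psi)=\cE_\bs(v)$.
\end{proposition}

\begin{proof}
Let $V=\phi(s)H$, where $H$ has degree $l$ and norm one in $L^2(\bS^n)$. Testing on powers of $s$ shows that
\[
\Delta^mV=4^mH\,s^{1-k-l}\partial_s^m\big(s^{k+l+m-1}\partial_s^m\phi\big).
\]
Hence
\begin{equation}\label{eqMode}
\begin{gathered}
\int_{\R^N}|\nabla^mV|^2dx=\frac{4^m}2\int_0^\infty(\phi^{(m)})^2s^{k+l+m-1}ds,\\
\phi(s)=\frac{(-1)^m}{(m-1)!}\int_0^\infty\chi_\theta(s)\phi^{(m)}(\theta)\,d\theta .
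\end{gathered}
\end{equation}
In the rest of this paragraph, $D$, $R$, $\Phi_j$ and $r_j$ are formed with $k+l$ in place of $k$. The functions $\phi$ with $\phi^{(m)}=0$ on $(1,\infty)$ correspond to $W_0^{m,2}(\bB)$. Those with $\phi^{(m)}=0$ on $(0,1)$ correspond to functions that are $m$-harmonic in $\bB$. By \eqref{eqMode}, these two subspaces are orthogonal, and on $[0,1]$ their reproducing kernels are $cD$ and $cR$, where $c=2\cdot4^{-m}(m-1)!^{-2}$. The $\Phi_j$ form a basis of the polynomials of degree less than $m$. So Lemma \ref{lemR}, applied in dimension $N+2l$, gives
\begin{equation}\label{eqDiag}
\cE\Big(\sum_jc_j\Phi_jH\Big)=\sum_j\frac{c_j^2}{2c\,r_j}.
\end{equation}
Since $\cP_jH=\Phi_jH\,(k+l)_{j-1}/(j)_{j-1}$, we find $\cE(\cP_jH)=e_j\Gamma(k+l+j-1)/\Gamma(k+l-j)$. Expansion in spherical harmonics now proves \eqref{eqSplit} and the first assertion.

Finally, $y^av_\psi=(y^av)\circ\psi$, and $\psi$ is a hyperbolic isometry. It preserves \eqref{eqEigen}, and $y\circ\psi=|\psi'|y$. This gives $(\cP_jh)_\psi=\cP_j(|\psi'|^{k-j}h\circ\psi)$ for polynomials $h$, and then for all $h$ by density.
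\end{proof}

Let us justify two remarks of the introduction; they are not used in the proofs. Consider an $m$-harmonic function $u$ with angular dependence of degree $l$. Green's formula expresses $\int_\bB|\nabla^mu|^2dx$ as a quadratic form $Q(l)$ in the Dirichlet data, with coefficients polynomial in $l$. The same computation outside $\bB$ gives $-Q(1-n-l)$. Hence
\[
\cE(u)-\int_\bB|\nabla^mu|^2dx=-\tfrac12\big(Q(l)+Q(1-n-l)\big).
\]
This is polynomial in $l(l+n-1)$, so it is a local boundary term. Next, for $m=3$, the triharmonic extension computed in \cite[Section 5]{NNP} is $\cP_3f$. It is shown there that the right hand side of \eqref{eqNNP} equals $\frac83\int fP_5f\,d\omega$ for this extension. Adding $w\in W^{3,2}_0(\bB)$ adds $\int|\nabla\Delta w|^2dx$, in agreement with \eqref{eqSplit}.

\subsection{The radial Green kernel}
For radial $v$ the $f_j$ are constant, so equality holds in \eqref{eqBeckner}. Thus $\cE_\bs$ is a coercive quadratic form on the admissible radial functions. Put
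\[
d\mu=c_0t^{k-1}dt,\qquad c_0=4^{-m}(m-1)!^{-2},\qquad\langle g,h\rangle=\int_0^1gh\,d\mu .
\]
By \eqref{eqMode} and \eqref{eqDiag} with $l=0$, the Green operator of this form with respect to $dx$ is $Kg=\int_0^1K(\cdot,t)g(t)\,d\mu(t)$, where
\begin{equation}\label{eqK}
K=D+2\sum_{j=1}^m\tau_jr_j\Phi_j\otimes\Phi_j=(D+R)+\sum_{j=1}^m(2\tau_j-1)r_j\Phi_j\otimes\Phi_j .
\end{equation}
The kernel $D+R$ represents $(-\Delta)^{-m}$ on radial functions on $\R^N$. Up to a constant factor, a nonnegative radial extremal function solves
\begin{equation}\label{eqInt}
v=K(v^{p-1}),
\end{equation}
and then $Y(\bs)=\|v\|_p^{p-2}$.

We have $0\le K\le C\max(s,t)^{-a}$, so $K$ is dominated by the Riesz kernel $C|x-x'|^{-2a}$. Also $|\partial_sK|\le C\max(s,t)^{-a-1}$, and $\partial_sK=0$ for $s<t$ if $m=1$. Hence $K$ is compact on $L^2(\mu)$, and it maps $L^\infty$ boundedly into the Lipschitz functions on $[0,1]$. Note also that
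\begin{equation}\label{eqK1}
K(1,t)=2\tau_mr_m\Phi_m(1)\Phi_m(t),\qquad\tau_m>0 .
\end{equation}

\begin{lemma}\label{lemK}
\leavevmode
\begin{enumerate}
\item[(i)] If $s<s'$ and $t<t'$, then $K(s,t)K(s',t')\ge K(s,t')K(s',t)$. If $g\ge0$ is bounded, then $Kg/\Phi_m$ is nonincreasing.
\item[(ii)] Put $\tau_0=1/2$ and $d_j=2\gamma_j(\tau_j-\tau_{j-1})$. Then
\[
(Z_s+Z_t)K=\sum_{j=1}^md_j\Sigma_j,\qquad\sum_{j=1}^md_j=aM(\bs).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
List the functions $\chi_\theta$, $0<\theta<1$, in order of increasing $\theta$, followed by $\Phi_1,\dots,\Phi_m$. If $h$ precedes $\tilde h$ and $s<s'$, then $h(s)\tilde h(s')\ge h(s')\tilde h(s)$. This is clear for two functions $\chi_\theta$ with $\theta\le1$, and the other cases follow from $\chi_1=\Phi_1$ and Lemma \ref{lemPhi}. The kernel $K$ is a positive superposition of the kernels $h\otimes h$ from this list. The first claim of (i) is therefore a consequence of the Cauchy--Binet formula; compare \cite{Kar68}. The second holds because $\Phi_m$ comes last in the list.

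The first identity in (ii) follows from \eqref{eqZR} and \eqref{eqTele}. For the second, apply $Z_s+Z_t$ to the last expression in \eqref{eqK} and let $s,t\to0$.
\end{proof}

Condition \eqref{eqOrder} says exactly that $d_1,\dots,d_{m-1}\ge0$.

\section{Reduction to radial functions}\label{secSym}

Let $p'=p/(p-1)$ and $g\in L^{p'}(\bB)$. We define $g^*$ by requiring $y^{N-a}g^*$ to be the hyperbolic symmetric decreasing rearrangement of $y^{N-a}|g|$ about the origin. Since $dx=2^{-N}y^Nd\vol$ and $(N-a)p'=N$, we have
\[
\|g^*\|_{p'}=\|g\|_{p'},\qquad\int_\bB gv\,dx=2^{-N}\int(y^{N-a}g)(y^av)\,d\vol .
\]
Let $G$ be the Green operator of $(-\Delta)^m$ on $W_0^{m,2}(\bB)$.

\begin{lemma}\label{lemRiesz}
For $w\in W_0^{m,2}(\bB)$,
\[
\int_\bB gw\,dx\le\|\nabla^mw\|_2\Big(\int_\bB g^*Gg^*\,dx\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality this holds with $g$ in place of $g^*$. Boggio's formula \cite[Lemma 2.27]{GGS} reads
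\[
G(x,x')=c|x-x'|^{-2a}\int_1^{\sqrt{1+1/h}}(z^2-1)^{m-1}z^{1-N}dz,\qquad h=\frac{|x-x'|^2}{yy'},
\]
with $c>0$ and $y'=1-|x'|^2$. The substitution $z^2=1+\theta/h$ gives
\[
G(x,x')=\frac c2(yy')^{-a}\int_0^1\theta^{m-1}(h+\theta)^{-k}d\theta .
\]
Here $h=\sinh^2(d/2)$, where $d$ is the hyperbolic distance between $x$ and $x'$. So the last integral is a positive decreasing function of $d$. On hyperbolic space, the quadratic form of such a kernel does not decrease under symmetric decreasing rearrangement \cite[Chapter 7]{Bae19}. Thus $\int gGg\,dx\le\int g^*Gg^*\,dx$.
\end{proof}

The next lemma is a noncompact version of the comparison argument of Talenti and Chiti \cite{Tal76,Chi82}; see \cite{BL07,KR23} for related arguments on hyperbolic space. It contains sharp extension inequalities of the kind found in \cite{HWY,Che14,Glu20}. We need it in this stronger form because it has to be added to Lemma \ref{lemRiesz} with the same $g$.

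\begin{lemma}\label{lemChiti}
For $1\le j\le m$ and $h\in H^{j-1/2}(\bS^n)$,
\[
\int_\bB g\,\cP_jh\,dx\le\omega_n^{-1/q_j}\|h\|_{q_j}\int_\bB g^*\,\cP_j1\,dx .
\]
\end{lemma}

\begin{proof}
By density and homogeneity we may assume that $h$ is a polynomial with $\|h\|_{q_j}=\|1\|_{q_j}$. Put $U=y^a\cP_jh$ and $U_0=y^a\cP_j1$. Let $U^\sharp$ and $U_0^\sharp$ be the decreasing rearrangements of $|U|$ and $U_0$ on $(0,\infty)$ with respect to $\vol$, and put
\[
V(z)=\int_0^zU^\sharp,\qquad V_0(z)=\int_0^zU_0^\sharp .
\]
By the Hardy--Littlewood inequality, and since $U_0$ is radially decreasing, it suffices to prove that $V\le V_0$.

The function $U$ is real analytic, nonconstant, and tends to zero at infinity. For a regular value $c>0$ of $|U|$, the set $\Omega_c=\{|U|>c\}$ is relatively compact. Equation \eqref{eqEigen} gives, in the hyperbolic metric,
\[
\int_{\partial\Omega_c}|\nabla U|=\lambda_j\int_{\Omega_c}|U|=\lambda_jV(\vol\Omega_c).
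\]
Let $I(z)$ be the perimeter of a geodesic ball of volume $z$. The isoperimetric inequality, the Cauchy--Schwarz inequality and the coarea formula yield
\[
I(\vol\Omega_c)^2\le\lambda_jV(\vol\Omega_c)\Big(-\frac d{dc}\vol\Omega_c\Big)\qquad\text{for a.e. }c\in(0,\max|U|).
\]
Integrating in $c$, we see that $V'=U^\sharp$ is locally Lipschitz and that $-V''\le\lambda_jV/I^2$. For $V_0$ equality holds. Hence $V'V_0-VV_0'$ is nondecreasing. It vanishes at $z=0$, so $V/V_0$ is nondecreasing.

As $y\to0$ we have $y^{j-k}U\to h$ uniformly. Integration in polar coordinates gives
\[
\vol\Omega_c=\big(C_n\|h\|_{q_j}^{q_j}+o(1)\big)c^{-q_j}\qquad\text{as }c\to0,
\]
and the same formula holds for $U_0$. Thus $U^\sharp$ and $U_0^\sharp$ are asymptotic to the same positive multiple of $z^{-1/q_j}$. Since $q_j>1$, it follows that $V/V_0\to1$ as $z\to\infty$. Therefore $V\le V_0$.
\end{proof}

\begin{proposition}\label{propSym}
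For every admissible $v$ there is an admissible radial $\tilde v\ge0$ such that
\[
\cE_\bs(\tilde v)\le\cE_\bs(v),\qquad\|\tilde v\|_p\ge\|v\|_p .
\]
In particular $Y(\bs)>0$. If $v$ is extremal, then for some $\psi$ and some choice of sign, $\pm y^av_\psi$ is nonnegative, radial and nonincreasing.
\end{proposition}

\begin{proof}
Let $v=w+\sum_j\cP_jf_j\ne0$ and $g=|v|^{p-2}v$. Put $c_j=\omega_n^{-1/q_j}\|f_j\|_{q_j}$ and
\[
\tilde v=\frac{\|\nabla^mw\|_2}{\|\nabla^mGg^*\|_2}\,Gg^*+\sum_jc_j\cP_j1 .
\]
By \eqref{eqSplit} and \eqref{eqBeckner}, $\cE_\bs(\tilde v)\le\cE_\bs(v)$. Lemmas \ref{lemRiesz} and \ref{lemChiti} give
\[
\|v\|_p^p=\int_\bB gv\,dx\le\int_\bB g^*\tilde v\,dx\le\|v\|_p^{p-1}\|\tilde v\|_p .
\]
This proves the first assertion. Coercivity on radial functions then gives $Y(\bs)>0$.

If $v$ is extremal, then so is $\tilde v$, and all the inequalities used above are equalities. A multiple of $\tilde v$ solves \eqref{eqInt}, so $c_m=\tilde v(1)>0$ by \eqref{eqK1}. Thus $f_m$ is a nonzero optimizer in \eqref{eqBeckner}. After replacing $v$ by $\pm v_\psi$ and repeating the construction, we may assume that $f_m=c_m$. Equality in Lemma \ref{lemChiti} for $j=m$ now reads $\int g\,\cP_m1\,dx=\int g^*\,\cP_m1\,dx$. The function $y^a\cP_m1$ is positive and strictly decreasing, so the equality case of the Hardy--Littlewood inequality forces $g=g^*$. Since $y^{N-a}g=|y^av|^{p-2}y^av$, the proof is complete.
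\end{proof}

\section{Existence of extremal functions: Proof of Theorem \ref{thmGeneral}(i)}\label{secExist}

Write $Y=Y(\bs)$. By Proposition \ref{propSym}, $Y$ is positive and is the best constant among radial functions. Functions in $W_0^{m,2}(\bB)$ that concentrate at the origin show that $Y\le\Lambda$. The rest of the proof follows the classical treatment of critical problems and has three steps.

\medskip\noindent\textbf{Step 1}. \emph{If $M(\bs)>0$, then $Y<\Lambda$.} For radial $g$, H\"older's inequality and \eqref{eqGeneral} for $v=Kg$ give $\int_\bB gKg\,dx\le Y^{-1}\|g\|_{p'}^2$. Take
\[
g_\varepsilon=\Big(\frac\varepsilon{\varepsilon^2+|x|^2}\Big)^{k+m}.
\]
By \cite{Lie83}, $\int_{\R^N}g_\varepsilon(-\Delta)^{-m}g_\varepsilon\,dx=\Lambda^{-1}\|g_\varepsilon\|^2_{L^{p'}(\R^N)}$, and this number does not depend on $\varepsilon$. Restricting $g_\varepsilon$ to $\bB$ changes both sides by $O(\varepsilon^N)$. So \eqref{eqK} gives, for some $c>0$,
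\begin{equation}\label{eqTest}
\frac1Y\ge\frac1\Lambda+c\sum_{j=1}^m(2\tau_j-1)r_j\langle g_\varepsilon,\Phi_j\rangle^2-O(\varepsilon^N).
\end{equation}
Since $\Phi_j(0)=1$, we have $\langle g_\varepsilon,\Phi_j\rangle=(c'+o(1))\varepsilon^a$ with $c'>0$ independent of $j$. The claim follows because $2a<N$.

\medskip\noindent\textbf{Step 2}. \emph{If $Y<\Lambda$, then an extremal function exists.} Let $v_i$ be a radial minimizing sequence with $\|v_i\|_p=1$. We may assume that $v_i\to v$ weakly and almost everywhere, and that $\|v_i-v\|_p\to\ell$. The data $f_j$ of $v_i$ are constants and converge. So $v_i-v$ differs from an element of $W_0^{m,2}(\bB)$ by a term that tends to zero in norm. This and the Brezis--Lieb lemma \cite{BL83} give
\[
Y\ge Y\|v\|_p^2+\Lambda\ell^2,\qquad1=\|v\|_p^p+\ell^p .
\]
The second relation implies $\|v\|_p^2+\ell^2\ge1$. Hence $\ell=0$, and $v$ is extremal.

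\medskip\noindent\textbf{Step 3}. \emph{Regularity.} By Proposition \ref{propSym}, every extremal function has the form $cv_\psi$, where $v\ge0$ solves \eqref{eqInt} and $y^av$ is nonincreasing. Monotonicity and $v\in L^p$ give $v=o(s^{-a/2})$, that is, $\eta(s):=s^mv^{p-2}\to0$ as $s\to0$. The bound on $K$ shows that $v$ is bounded away from the origin, and that for $s<s_0$,
\[
v\le C(s_0)+\mathcal Av,\qquad\mathcal Ah(s)=C\int_0^{s_0}\max(s,t)^{-a}\eta(t)h(t)\,t^{a-1}dt .
\]
For $0<b<a$ we have $\int_0^\infty\max(s,t)^{-a}t^{a-1-b}dt=C_bs^{-b}$. Fix $0<b<\min\{a,m/(p-1)\}$. If $s_0$ is small, then $\mathcal A$ is a contraction on both $s^{-a/2}L^\infty(0,s_0)$ and $s^{-b}L^\infty(0,s_0)$. Iterating the inequality gives $v\le Cs^{-b}$. Then $K(v^{p-1})$ is bounded, so $v$ is Lipschitz. It is positive on $[0,1]$ because $\tau_m>0$. \qed

\section{Uniqueness: Proof of Theorem \ref{thmGeneral}(ii)}\label{secUnique}

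Throughout this section we assume \eqref{eqOrder}, and $v\in C[0,1]$ is a positive solution of \eqref{eqInt}. We put
\[
g=v^{p-1},\qquad X_j=\langle g,\Phi_j\rangle,\qquad A_j=d_jX_{j-1}X_j,\qquad A=\frac{2c_0}p\,v(1)^p .
\]
Then $A_1,\dots,A_{m-1}\ge0$.

\subsection{A Pohozaev identity}
By Lemma \ref{lemK}(ii), every bounded function $h$ satisfies
\begin{equation}\label{eqBilinear}
\langle h,ZKg\rangle+\langle g,ZKh\rangle=\sum_{j=1}^md_j\big(\langle h,\Phi_{j-1}\rangle X_j+\langle h,\Phi_j\rangle X_{j-1}\big).
\end{equation}
Since $ap=2k$, we also have
\begin{equation}\label{eqExact}
g\,Zv\,d\mu=\frac{2c_0}p\,d(s^kv^p).
\end{equation}
The choice $h=g$ therefore gives the Pohozaev identity
\begin{equation}\label{eqPoho}
A=A_1+\dots+A_m .
\end{equation}
Lemma \ref{lemPhi} shows that $X_0\le X_1\le\dots\le X_m$. Hence
\begin{equation}\label{eqMassBound}
0<A\le X_{m-1}X_m\sum_jd_j=aM(\bs)X_{m-1}X_m .
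\end{equation}
Thus \eqref{eqInt} has no positive continuous solution if $M(\bs)\le0$. In that case part (i) shows that there is no extremal function and that $Y(\bs)=\Lambda$. If $M(\bs)>0$, part (i) provides a solution. It remains to prove that there is at most one.

\subsection{Nondegeneracy}
Consider the operator
\[
\Pi\xi=v^{-1}K(g\xi)\qquad\text{on }L^2(v^pd\mu).
\]
It is compact, self-adjoint and nonnegative, and $\Pi1=1$. It maps nonincreasing functions to nonincreasing functions. Indeed, for $s<s'$ the quantity $v(s)v(s')\big(\Pi\xi(s)-\Pi\xi(s')\big)$ equals
\[
\iint_{t<t'}\big(K(s,t)K(s',t')-K(s,t')K(s',t)\big)\big(\xi(t)-\xi(t')\big)g(t)g(t')\,d\mu(t)\,d\mu(t'),
\]
and Lemma \ref{lemK}(i) applies.

\begin{proposition}\label{propGap}
On the orthogonal complement $1^\perp$ of the constants, the norm of $\Pi$ is less than $1/(p-1)$.
\end{proposition}

\begin{proof}
We may assume that this norm is positive. Call it $1/\kappa$.

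\medskip\noindent\textbf{Step 1}. We find a monotone eigenfunction, by a device familiar from monotone Markov chains \cite{KK77}. On $1^\perp$, the powers $(\kappa\Pi)^i$ converge strongly to the projection onto the top eigenspace. The bounded nonincreasing functions in $1^\perp$ span a dense subspace, so one of them has a nonzero projection $\xi$. This $\xi$ is nonincreasing and nonconstant, has mean zero, and satisfies
\begin{equation}\label{eqXi}
\xi v=\kappa K(g\xi).
\end{equation}
Since $K$ is dominated by a Riesz kernel, finitely many iterations of \eqref{eqXi} show that $\xi$ is bounded, hence Lipschitz. In particular $\xi(1)<0$.

Let $\xi_j=\langle g\xi,\Phi_j\rangle/X_j$ be the mean of $\xi$ with respect to $g\Phi_j\,d\mu$. As $\xi$ and $\Phi_j/\Phi_{j+1}$ are both nonincreasing, Chebyshev's inequality gives
\[
\xi_0=\xi_1\ge\xi_2\ge\dots\ge\xi_m>\xi(1).
\]
By \eqref{eqK1}, equation \eqref{eqXi} at $s=1$ reads $\xi(1)=\kappa\xi_m$. Since $\xi(1)<0$, it follows that $\kappa>1$.

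\medskip\noindent\textbf{Step 2}. We apply \eqref{eqBilinear} with $h=\kappa g\xi$, so that $Kh=\xi v$. Put
\[
J=-\frac{2c_0}p\int_0^1s^kv^p\xi'\,ds\ge0 .
\]
Integration by parts in \eqref{eqExact} gives $\langle g\xi,Zv\rangle=A\xi(1)+J$. From $Z(\xi v)=\xi Zv+2sv\xi'$ we then get $\langle g,Z(\xi v)\rangle=A\xi(1)+J-pJ$. Thus \eqref{eqBilinear} becomes
\[
(\kappa+1)A\xi(1)+(\kappa+1-p)J=\kappa\sum_{j=1}^mA_j(\xi_{j-1}+\xi_j).
\]
For $j<m$ we have $A_j\ge0$ and $\xi_{j-1}+\xi_j\ge\xi_{m-1}+\xi_m$. By \eqref{eqPoho}, the right hand side is therefore at least
\[
\kappa A(\xi_{m-1}+\xi_m)\ge2\kappa A\xi_m=2A\xi(1).
\]
Consequently $(\kappa+1-p)J\ge(1-\kappa)A\xi(1)>0$, and so $\kappa>p-1$.
\end{proof}

\subsection{Continuation}\label{subsecCont}
We fix $\tau_1,\dots,\tau_{m-1}$ and vary $\tau=\tau_m$, which does not affect \eqref{eqOrder}. Write $K=K'+2\tau r_m\Phi_m\otimes\Phi_m$.

\medskip\noindent\textbf{Step 1}. \emph{Local branches.} The linearization of \eqref{eqInt} on $C[0,1]$ is conjugate to $\mathrm{Id}-(p-1)\Pi$, a compact perturbation of the identity. By Proposition \ref{propGap} it is invertible. Hence, near any positive solution, the solutions form a single $C^1$ curve $\tau\mapsto v$. The function $\zeta=\partial_\tau v/v$ satisfies
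\[
\zeta=(p-1)\Pi\zeta+\eta,\qquad\eta=2r_mX_m\Phi_m/v .
\]
By Lemma \ref{lemK}(i), $\eta$ is nondecreasing. It is not constant, since $(-\Delta)^mv>0=\Delta^m\Phi_m$. By Proposition \ref{propGap}, modulo constants $\zeta$ is the sum of the convergent series $\sum_{i\ge0}((p-1)\Pi)^i\eta$, whose terms are all nondecreasing. Thus $\zeta$ is nondecreasing and nonconstant, and
\begin{equation}\label{eqMono}
\partial_\tau\frac v{v(1)}=\big(\zeta-\zeta(1)\big)\frac v{v(1)}\le0,\qquad\partial_\tau\frac v{v(1)}\not\equiv0 .
\end{equation}

\medskip\noindent\textbf{Step 2}. \emph{Each branch continues to $\tau=\infty$.} Start from a solution at $\tau=\tau^0$ and increase $\tau$. By \eqref{eqMono}, $v/v(1)$ stays bounded above. By Lemma \ref{lemK}(i), it is at least $\Phi_m/\Phi_m(1)$. Moreover \eqref{eqK1} gives
\[
v(1)^{2-p}=2\tau r_m\Phi_m(1)\big\langle(v/v(1))^{p-1},\Phi_m\big\rangle .
\]
So $u=\tau^{1/(p-2)}v$ stays between two positive constants. Since $K$ is compact on $C[0,1]$, Step 1 extends the branch to all $\tau\ge\tau^0$.

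\medskip\noindent\textbf{Step 3}. \emph{All branches coincide.} The function $u$ solves
\[
u=\big(2r_m\Phi_m\otimes\Phi_m+\tau^{-1}K'\big)(u^{p-1}).
\]
For $\tau^{-1}=0$ this equation has exactly one positive solution, a multiple of $\Phi_m$. By Step 2, $u$ converges to it uniformly as $\tau\to\infty$. At this solution the linearization is the identity minus $p-1$ times a projection of rank one, which is invertible because $p\ne2$. By the implicit function theorem, any two branches agree for large $\tau$. By Step 1 the set of $\tau\ge\tau^0$ where they agree is open, and it is closed. So they agree at $\tau^0$. This completes the proof of Theorem \ref{thmGeneral}. \qed

\section{Consequences, and the case of Neumann conditions}\label{secEnd}

\subsection{Proofs of Theorem \ref{thmMain} and Corollary \ref{corBL}}
Take $\bs=(0,\dots,0,\sigma)$, which satisfies \eqref{eqOrder}. For radial functions, \eqref{eqEL} is equivalent to \eqref{eqInt}. From \eqref{eqMass} we get $\delta=1/(2ar_m)$. By Lemma \ref{lemR},
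\[
M(\bs)=\frac1a+2(\tau_m-1)r_m=2r_m\Big(\delta+\frac\sigma{1-\sigma}\Big).
\]
This is positive exactly when $\sigma>\sigma_*$. So Theorem \ref{thmMain} follows from Theorem \ref{thmGeneral} and the M\"obius invariance of \eqref{eqMain}.

For $\bs=(-1,\dots,-1)$, condition \eqref{eqOrder} holds and $M(\bs)=0$, so $Y(\bs)=\Lambda$. Increasing any $\sigma_j$ makes $M(\bs)$ positive, and hence $Y(\bs)<\Lambda$. This proves the first assertion of the corollary. The second is a restatement of Theorem \ref{thmMain}. The explicit values come from
\[
\delta=\frac{n-1}{n+1}\quad(m=2),\qquad\delta=\frac{3(n-1)(n-3)}{(n+1)(n+3)}\quad(m=3).\qed
\]

\subsection{Proof of Theorem \ref{thmBridge}}
We have $T(\sigma)=\omega_n^{1/q}/\|v_\sigma/v_\sigma(1)\|_p$. By \eqref{eqMono}, this function is continuous and strictly increasing. By Step 3 of Subsection \ref{subsecCont}, $v_\sigma/v_\sigma(1)\to\cP_m1$ uniformly as $\sigma\to1$, so $T(\sigma)\to T_*$.

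We claim that $T(\sigma)\to0$ as $\sigma\to\sigma_*$. If $\sigma_*=-\infty$, this follows from
\[
0\le\cE(v_\sigma)/\|v_\sigma\|_p^2=Y(\sigma)+\sigma S_mT(\sigma)^2\le\Lambda+\sigma S_mT(\sigma)^2 .
\]
If $\sigma_*$ is finite, then \eqref{eqK1} and \eqref{eqMassBound} give $v_\sigma(1)^{p-2}\le CM(\bs)\to0$. On the other hand, $\|v_\sigma\|_p^{p-2}=Y(\sigma)\ge Y(0)>0$ for $\sigma\le0$. This proves the claim.

The inequality and its equality cases now follow from Theorem \ref{thmMain}(ii). The constant in it equals $\cE(v_\sigma)/\|v_\sigma\|_q^2$. Since $v_\sigma$ is not $m$-harmonic, \eqref{eqSplit} and \eqref{eqBeckner} show that it is larger than $S_m$. \qed

\subsection{Neumann conditions}
We finally return to the class of functions in Theorem \ref{thmNNP}. Here the sign of the mass no longer decides whether an extremal function exists.

\begin{proposition}\label{propNeumann}
Let $m\ge2$ and $\bs=(-\infty,\dots,-\infty,\sigma)$. If $1-1/\delta\le\sigma<1$, then $Y(\bs)<\Lambda$, extremal functions exist, and they are radial up to M\"obius transformations. At $\sigma=1-1/\delta$ we have $M(\bs)=0$, so Theorem \ref{thmGeneral}(ii) is false without \eqref{eqOrder}.
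\end{proposition}

\begin{proof}
Here $M(\bs)=2\tau_mr_m-1/a=2r_m(\tau_m-\delta)$. By Theorem \ref{thmGeneral}(i), it suffices to show that $Y(\bs)<\Lambda$ when $\tau_m=\delta$. In that case $2\tau_mr_m=\sum_jr_j$, and the sum in \eqref{eqTest} equals
\[
\sum_{j<m}r_j\big(\langle g_\varepsilon,\Phi_m\rangle^2-\langle g_\varepsilon,\Phi_j\rangle^2\big)\ge r_1\langle g_\varepsilon,\Phi_m-\Phi_1\rangle\langle g_\varepsilon,\Phi_m\rangle .
\]
We have $\Phi_m\ge\Phi_1$ and $\Phi_m'(0)-\Phi_1'(0)=m(m-1)/k>0$. So the right hand side is at least $c\varepsilon^{2a+2}$ for small $\varepsilon$. Since $2a+2<N$, the result follows from \eqref{eqTest}.
\end{proof}

\begin{thebibliography}{HWY08}

\bibitem[AC17]{AC17}
\textsc{A.G. Ache, S.-Y.A. Chang}, Sobolev trace inequalities of order four, \textit{Duke Math. J.} \textbf{166} (2017) 2719--2748.

\bibitem[Bae19]{Bae19}
\textsc{A. Baernstein II}, \textit{Symmetrization in Analysis}, Cambridge University Press, 2019.

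\bibitem[Bec93]{Bec93}
\textsc{W. Beckner}, Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality, \textit{Ann. of Math.} \textbf{138} (1993) 213--242.

\bibitem[BL07]{BL07}
\textsc{R.D. Benguria, H. Linde}, A second eigenvalue bound for the Dirichlet Laplacian in hyperbolic space, \textit{Duke Math. J.} \textbf{140} (2007) 245--279.

\bibitem[BL83]{BL83}
\textsc{H. Brezis, E.H. Lieb}, A relation between pointwise convergence of functions and convergence of functionals, \textit{Proc. Amer. Math. Soc.} \textbf{88} (1983) 486--490.

\bibitem[BL85]{BL85}
\textsc{H. Brezis, E.H. Lieb}, Sobolev inequalities with remainder terms, \textit{J. Funct. Anal.} \textbf{62} (1985) 73--86.

\bibitem[CL94]{CL94}
\textsc{E.A. Carlen, M. Loss}, On the minimization of symmetric functionals, \textit{Rev. Math. Phys.} \textbf{6} (1994) 1011--1032.

\bibitem[Cas18]{Cas18}
\textsc{J.S. Case}, Boundary operators associated with the Paneitz operator, \textit{Indiana Univ. Math. J.} \textbf{67} (2018) 293--327.

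\bibitem[Cas20]{Cas20}
\textsc{J.S. Case}, Sharp weighted Sobolev trace inequalities and fractional powers of the Laplacian, \textit{J. Funct. Anal.} \textbf{279} (2020); arXiv:1901.09843.

\bibitem[CL21]{CL21}
\textsc{J.S. Case, W. Luo}, Boundary operators associated with the sixth-order GJMS operator, \textit{Int. Math. Res. Not.} (2021); arXiv:1810.08027.

\bibitem[Che14]{Che14}
\textsc{S. Chen}, A new family of sharp conformally invariant integral inequalities, \textit{Int. Math. Res. Not.} (2014) 1205--1220.

\bibitem[Chi82]{Chi82}
\textsc{G. Chiti}, A reverse H\"older inequality for the eigenfunctions of linear second order elliptic operators, \textit{Z. Angew. Math. Phys.} \textbf{33} (1982) 143--148.

\bibitem[Esc88]{Esc88}
\textsc{J.F. Escobar}, Sharp constant in a Sobolev trace inequality, \textit{Indiana Univ. Math. J.} \textbf{37} (1988) 687--698.

\bibitem[Esc90]{Esc90}
\textsc{J.F. Escobar}, Uniqueness theorems on conformal deformation of metrics, Sobolev inequalities, and an eigenvalue estimate, \textit{Comm. Pure Appl. Math.} \textbf{43} (1990) 857--883.

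\bibitem[FLY23]{FLY}
\textsc{J. Flynn, G. Lu, Q. Yang}, Conformally covariant boundary operators and sharp higher order Sobolev trace inequalities on Poincar\'e--Einstein manifolds, arXiv:2311.10070.

\bibitem[FL13]{FL13}
\textsc{R.L. Frank, E. Lenzmann}, Uniqueness of non-linear ground states for fractional Laplacians in $\R$, \textit{Acta Math.} \textbf{210} (2013) 261--318.

\bibitem[GGS10]{GGS}
\textsc{F. Gazzola, H.-C. Grunau, G. Sweers}, \textit{Polyharmonic Boundary Value Problems}, Lecture Notes in Math. 1991, Springer, 2010.

\bibitem[Glu20]{Glu20}
\textsc{M. Gluck}, Subcritical approach to conformally invariant extension operators on the upper half space, \textit{J. Funct. Anal.} \textbf{278} (2020).

\bibitem[GYZ25]{GYZ}
\textsc{R. Gong, Q. Yang, S. Zhang}, A simple proof of reverse Sobolev inequalities on the sphere and Sobolev trace inequalities on the unit ball, arXiv:2503.20350.

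\bibitem[HWY08]{HWY}
\textsc{F. Hang, X. Wang, X. Yan}, Sharp integral inequalities for harmonic functions, \textit{Comm. Pure Appl. Math.} \textbf{61} (2008) 54--95.

\bibitem[KR23]{KR23}
\textsc{D. Kalaj, J.P.G. Ramos}, A Faber--Krahn type inequality for log-subharmonic functions in the hyperbolic ball, arXiv:2303.08069.

\bibitem[Kar68]{Kar68}
\textsc{S. Karlin}, \textit{Total Positivity}, Vol. I, Stanford University Press, 1968.

\bibitem[KK77]{KK77}
\textsc{J. Keilson, A. Kester}, Monotone matrices and monotone Markov processes, \textit{Stochastic Process. Appl.} \textbf{5} (1977) 231--241.

\bibitem[Lie83]{Lie83}
\textsc{E.H. Lieb}, Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities, \textit{Ann. of Math.} \textbf{118} (1983) 349--374.

\bibitem[MN17]{MN17}
\textsc{F. Maggi, R. Neumayer}, A bridge between Sobolev and Escobar inequalities and beyond, \textit{J. Funct. Anal.} \textbf{273} (2017) 2070--2106.

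\bibitem[MV05]{MV05}
\textsc{F. Maggi, C. Villani}, Balls have the worst best Sobolev inequalities, \textit{J. Geom. Anal.} \textbf{15} (2005) 83--121.

\bibitem[NNP20]{NNP}
\textsc{Q.A. Ng\^o, V.H. Nguyen, Q.H. Phan}, Higher order Sobolev trace inequalities on balls revisited, \textit{J. Funct. Anal.} \textbf{278} (2020); arXiv:1810.09430.

\bibitem[SWZ26]{SWZ}
\textsc{L. Sun, H. Wang, S. Zhang}, Conformal metrics on the unit ball with constant $Q$-curvature, constant $T$-curvature, and minimal boundary, arXiv:2608.23106.

\bibitem[Tal76]{Tal76}
\textsc{G. Talenti}, Elliptic equations and rearrangements, \textit{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} \textbf{3} (1976) 697--718.

\bibitem[Yan19]{Yan19}
\textsc{Q. Yang}, Sharp Sobolev trace inequalities for higher order derivatives, arXiv:1901.03945.

\end{thebibliography}
\end{document}
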